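\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\title{Consensus versus polarization in the constrained voter model \\ above two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the constrained voter model, leftists and rightists interact with centrists but ignore each other.
We determine its long-term behavior in dimensions three and higher.
On large tori, on expanders, and more generally on bounded degree graphs satisfying a transient heat kernel bound, the opinion densities converge to the same diffusion as on the complete graph.
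The probability of consensus converges to an explicit algebraic function of the initial densities that does not depend on the graph, equal to $5/(3\sqrt{13})$ for equal densities.
On $\Z^d$, $d \geq 3$, the process converges from product measures to an equilibrium with a positive density of frozen edges, and we find all its translation invariant stationary distributions.
The results hold whenever the opinions split into camps and only different camps interact, which includes the Axelrod model with two features and two states.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The constrained voter model of V\'azquez, Krapivsky and Redner \cite{VKR} is one of the simplest particle systems in which imitation competes with bounded confidence.
Every vertex of a graph hosts a leftist, a centrist or a rightist, and neighbors copy one another unless one is a leftist and the other a rightist.
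A finite population ends either in a consensus or in a polarized state, a frozen mixture of the two extremes.
Two basic questions are how likely each outcome is, and whether frozen edges persist in an infinite population.

Answers are known in two extreme geometries.
On $\Z$ the frozen edges disappear, as shown by Lanchier \cite{L12} and extended to more opinions by Lanchier and Scarlatos \cite{LS13, LS17}.
On the complete graph, the limiting law of the final state was computed by Itoh, Mallows and Shepp \cite{IMS} and by V\'azquez and Redner \cite{VR}; see \cite{BGHK} for recent work in that setting.
On general finite graphs, martingale arguments give lower bounds for the probability of consensus \cite{HL, LS13, LS17}.
V\'azquez and Redner \cite{VR} pointed out that the probabilities simulated on finite-dimensional lattices are very close to their mean-field values.
We prove that, in dimensions three and higher, the two agree exactly in the limit, and we describe the equilibria of the infinite system. \vspace*{8pt}

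\noindent{\bf Model description} --
Let $\Omega$ be a finite set of opinions, partitioned into at least two sets called {\bf camps}.
Two opinions are {\bf compatible} when they belong to different camps.
Given a connected graph with vertex set $V$, the state at time $t$ is a configuration $\eta_t : V \to \Omega$.
For each ordered pair of neighbors $x \sim y$, vertex $x$ looks at vertex $y$ at rate one and adopts its opinion if the two opinions are compatible.
Following \cite{LS13}, we call {\bf blockade} an edge whose endpoints hold distinct opinions and cannot interact.
The main examples are the following.
\begin{itemize}
\item The model of \cite{VKR} has camps $\{\hbox{leftist}, \hbox{rightist}\}$ and $\{\hbox{centrist}\}$.
\item The model of \cite{LS13} with confidence threshold $\theta$ and $F = \theta + 2$ opinions has camps $\{1, F\}$ and $\{2\}, \ldots, \{F - 1\}$.
\item Up to a constant time change, the Axelrod model \cite{Ax} with two features and two states has camps $\{00, 11\}$ and $\{01, 10\}$.
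\end{itemize}
Let $\zeta_t (x)$ be the camp containing $\eta_t (x)$.
As observed in \cite{VKR, L12, LS13}, the process $\zeta_t$ is an ordinary voter model.
This tells us which camp wins, but says nothing about the composition of the winning camp.

We write $p_t (x, y)$ and $P_t$ for the kernel and the semigroup of the random walk that crosses each incident edge at rate one.
Our finite graphs have $N \to \infty$ vertices and satisfy, for some constants $\Delta, K < \infty$ and $\alpha > 1$,
\begin{equation}
\label{eq:graphs}
3 \leq \deg (x) \leq \Delta \quad \hbox{and} \quad p_t (x, x) \leq 1/N + K t^{-\alpha} \quad \hbox{for all} \ x \in V \ \hbox{and} \ t > 0.
\end{equation}
The tori $(\Z / L\Z)^d$ with $d \geq 3$ satisfy \eqref{eq:graphs} with $\alpha = d/2$.
So do, with any $\alpha$, expanders with degrees in $[3, \Delta]$, and therefore typical random regular graphs. \vspace*{8pt}

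\noindent{\bf Main results} --
On a finite graph, let $Y_t (a)$ be the fraction of vertices with opinion $a$ at time $t$.
The system freezes when one camp has taken over, and $Y_{\infty}$ denotes the final densities.
Let $\bar Y_t$ be the diffusion on the simplex with generator
$$ \A \psi (\rho) \ = \sum_{\{a, b\} \ \mathrm{compatible}} \rho_a \,\rho_b \,(\partial_a - \partial_b)^2 \psi (\rho), $$
which describes the process on large complete graphs.

\begin{theor} --
\label{th:finite}
Assume \eqref{eq:graphs}, and that $Y_0 \to \rho$ in probability, where $\rho_a > 0$ for all $a \in \Omega$.
\begin{enumerate}
\item[a.] There are constants $\gamma_N$, bounded away from zero and infinity, such that $(Y_{Nt / \gamma_N})_{t \geq 0}$ and $Y_{\infty}$ converge jointly in distribution to $(\bar Y_t)_{t \geq 0}$ started from $\rho$ and its limit $\bar Y_{\infty}$.
\item[b.] The set of opinions present in the final configuration converges in distribution to the support of $\bar Y_{\infty}$.
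If $s$ is the total mass that $\rho$ gives to the camp of $a$, then
\begin{equation}
\label{eq:consensus}
\lim_{N \to \infty} P \,(\hbox{consensus on $a$}) \ = \ \frac{1 - s}{2} \,\bigg(\frac{1 + s}{\sqrt{(1 + s)^2 - 4 \rho_a}} - 1 \bigg).
\end{equation}
\end{enumerate}
\end{theor}

Nothing is assumed about the spatial arrangement of the initial opinions.
For three opinions with equal densities, the probability of consensus tends to $5 / (3 \sqrt{13}) \approx 0.4623$, whereas the lower bound in \cite{LS13} is $1/3$.
For the Axelrod model with equal densities, the limit is $3 / \sqrt 5 - 1 \approx 0.3416$.
The right-hand side of \eqref{eq:consensus} is the mean-field answer of \cite{IMS, VR}, and what is new is its validity on sparse graphs.
Part b does not follow from part a alone, because a single surviving dissenter prevents consensus.

The second theorem is the counterpart of the Holley--Liggett theorem \cite{HoL} for the voter model.
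Here $e$ is a neighbor of the origin.

\begin{theor} --
\label{th:lattice}
Consider the process on $\Z^d$ with $d \geq 3$, and let $\rho$ range over the probability vectors that charge at least two camps.
\begin{enumerate}
\item[a.] Started from the product measure with densities $\rho$, the process converges to a stationary distribution $\nu_{\rho}$, which is translation invariant, spatially mixing and has densities $\rho$.
\item[b.] If $a \neq b$ are in the same camp and $\rho_a \rho_b > 0$, then $\nu_{\rho} \,(\eta (0) = a, \,\eta (e) = b) > 0$.
\item[c.] Every translation invariant stationary distribution is a mixture of the measures $\nu_{\rho}$ and of measures carried by the frozen configurations, those that use a single camp.
\end{enumerate}
\end{theor}

In particular, the extinction of blockades on $\Z$ fails in high dimensions, although every blockade is still destroyed after a finite time.

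For the voter model, convergence to the Wright--Fisher diffusion \cite{CCC, Cox, CG} and the description of the equilibria \cite{HoL} rest on duality with coalescing random walks.
In the constrained model, an ancestral line can only move when a rival camp passes by, so it is not a random walk, and the one-point functions do not solve a closed equation.
Our approach is to condition on the entire history of the camps.
The conditional law of the opinions then evolves by local averaging, and every averaging step uses up part of a bounded quadratic energy.
Because rival camps visit each edge often, this forces the conditional laws at two neighbors in the same camp to be very close.
Lifting the constraint for one mixing time therefore has almost no effect on these conditional laws, even though it completely changes the configuration, and this brings duality back.
On $\Z^d$ we combine the same comparison with an iteration in the spirit of Nash \cite{Nash}.

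The method has two limits.
It does not apply in dimension two, where edges wait too long for a rival camp.
It also requires the camp structure, so it does not cover the model of \cite{LS13} with $F \geq \theta + 3$.
We leave both cases open. \vspace*{8pt}

\noindent{\bf Structure of the paper} --
Section~\ref{sec:coupling} introduces the averaging dynamics and proves the comparison.
Section~\ref{sec:deviation} bounds the time a vertex spends without changing camp.
Theorem~\ref{th:finite} is proved in Sections~\ref{sec:diffusion} and~\ref{sec:final}, and Theorem~\ref{th:lattice} in Sections~\ref{sec:equilibrium} and~\ref{sec:classification}.
The positive constants $c$ and $C$ may change from line to line.
They depend only on $\Omega, \Delta, K, \alpha$ for finite graphs, where $N$ is always taken large, and on $\Omega, d, \rho$ for the lattice.

\section{Coupling with an averaging dynamics}
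\label{sec:coupling}

For each ordered pair of neighbors, draw arrows $y \to x$ at the times of an independent rate one Poisson process.
Let $\F_t$ be generated by $\eta_0$ and the arrows up to time $t$.
An arrow is {\bf active} if its endpoints are in different camps just before it occurs.
In that case $x$ takes the opinion of $y$, and we say that $x$ {\bf flips} with {\bf source} $y$.

The {\bf lineage} of $(x, t)$ is obtained by going backward in time and jumping from the head to the tail of every active arrow encountered.
If $A_t (x)$ is its position at time zero, then $\eta_t (x) = \eta_0 (A_t (x))$.
The {\bf free lineage} is obtained by using all the arrows, and we write $W^s_t (x)$ for its position at time $s$.
Between times $t$ and $s$, the free lineages are coalescing random walks independent of $\F_s$, and $\zeta_t (x) = \zeta_s (W^s_t (x))$.

Let $\ZZ$ be generated by $\eta_0$ and $(\zeta_t)_{t \geq 0}$, and let $N_I (x)$ be the current set of neighbors of $x$ in camp $I$.
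The arrows can be generated by first running $\zeta$ and then adding the following independent marks:
\begin{itemize}
\item for each flip of a vertex $x$ into a camp $I$, a source chosen uniformly in $N_I (x)$;
\item on each oriented edge, inactive arrows at rate one while its endpoints are in the same camp.
\end{itemize}
Given $\ZZ$, the lineages are therefore coalescing Markov chains.
Moreover, lineages in different camps, free or not, use disjoint sets of marks, so they are conditionally independent.

We consider two initial fields of unit vectors in a Hilbert space, whose norm is written $|\cdot|$.
The {\bf opinion field} is $u_0 (x) = \delta_{\eta_0 (x)} \in \R^{\Omega}$ and the {\bf ancestor field} is $u_0 (x) = \delta_x \in \ell^2 (V)$.
In both cases we set
$$ u_t (x) := E \,(u_0 (A_t (x)) \,|\, \ZZ) \quad \hbox{and} \quad v^s_t (x) := E \,(u_s (W^s_t (x)) \,|\, \ZZ) \quad \hbox{for} \ s \leq t. $$
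Thus $u_t (x)$ is the conditional law of the opinion, or of the ancestor, of $(x, t)$, and we write $u_t (x, \cdot)$ for its coordinates.
The field $v^s_t$ is the same object for the process in which the constraint is lifted at time $s$.
By the description of the marks, both fields are adapted and evolve as follows.
\begin{itemize}
\item The value $u (x)$ changes only when $x$ flips. At a flip into camp $I$, it is replaced by the average $\bar u_I (x)$ of $u$ over $N_I (x)$.
\item The field $v = v^s$ starts from $u_s$ and obeys the same rule at flips. Between flips,
$$ \frac{d}{dt} \,v_t (x) \ = \sum_{y \sim x, \ \zeta_t (y) = \zeta_t (x)} (v_t (y) - v_t (x)). $$
\end{itemize}

We treat two settings together.
On a finite graph, $\av{\phi}$ stands for $N^{-1} \sum_x E \phi (x)$.
On $\Z^d$, where the initial law is always translation invariant, it stands for $E \phi (0)$.
In both settings, $\langle \sum_{y \sim x} \phi (x, y) \rangle$ is unchanged when the two arguments of $\phi$ are exchanged.
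Define
$$ f (t) := \av{|u_t|^2}, \qquad g (t) := \Big\langle \sum_{y \sim x, \ \zeta_t (y) = \zeta_t (x)} |u_t (x) - u_t (y)|^2 \Big\rangle, $$
$$ D_t (x) := \sum_{I \neq \zeta_t (x)} \ \sum_{y \in N_I (x)} |u_t (y) - \bar u_I (x)|^2, \qquad \ell (t, \tau) := \sup_x P \,(x \ \hbox{does not flip in} \ (t, t + \tau]). $$

\begin{lemma} --
\label{lem:energy}
For $s \leq t$, we have $f (s) - f (t) = \int_s^t \av{D_r} dr$.
\end{lemma}
\begin{proof}
Vertex $x$ flips into $I \neq \zeta (x)$ at rate $|N_I (x)|$, and
$$ |N_I (x)| \,(|\bar u_I (x)|^2 - |u (x)|^2) \ = \sum_{y \in N_I (x)} (|u (y)|^2 - |u (x)|^2) \ - \sum_{y \in N_I (x)} |u (y) - \bar u_I (x)|^2. $$
After summing over $I$ and averaging, the first sum vanishes by antisymmetry.
\end{proof}

The dissipation $D$ only compares vertices that have a common neighbor in another camp.
The next lemma shows that it also controls differences along the edges inside a camp.

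\begin{lemma} --
\label{lem:gradient}
For $t, \tau \geq 0$, we have $g (t) \leq C \,(f (t) - f (t + \tau + 1)) + C \,\ell (t, \tau)$.
\end{lemma}
\begin{proof}
Suppose that $x \sim y$ are both in camp $I$ at time $t$.
Let $\sigma$ be the first time from $t$ on at which one of them has a neighbor in another camp.
Neither vertex flips in $(t, \sigma]$, so the values $u (x)$ and $u (y)$ are the same at times $t$ and $\sigma$, and the case $\sigma > t + \tau$ has probability at most $\ell (t, \tau)$.
We claim that
\begin{equation}
\label{eq:local}
E \,\bigg(\int_{\sigma}^{\sigma + 1} \sum_{z : \,\mathrm{dist} (z, \{x, y\}) \leq 2} D_r (z) \,dr \ \bigg| \ \F_{\sigma} \bigg) \ \geq \ c \,|u (x) - u (y)|^2.
\end{equation}
Say that $w \sim x$ is in camp $J \neq I$ at time $\sigma$.
If also $w \sim y$, then $D (w) \geq |u (x) - u (y)|^2 / 2$ as long as no arrow points at $x$, $y$ or $w$, which gives \eqref{eq:local}.

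Otherwise, $w$ has two neighbors $w', w'' \notin \{x, y\}$.
With probability at least $c$, the only arrows pointing at the ball of radius three around $x$ during $(\sigma, \sigma + 1]$ are
$$ w \to w', \quad w \to w'', \quad x \to w, \quad w \to w'', \quad w' \to w, \quad w \to x, \quad y \to x, $$
in this order, and they cut the time interval into eight pieces of length at least $1/15$.
The first two arrows ensure that $w'$ and $w''$ are in camp $J$.
The third puts $w$ in camp $I$ with some value $u_1$, and the fourth puts $w''$ in camp $I$ with some value $u_2$.
The next two put $w$ and $x$ in camp $J$, and the last returns $x$ to camp $I$ with some value $u_3$.
Just before the third, fourth and seventh arrows we have, respectively,
$$ D (w) \geq |u (x) - u_1|^2, \qquad D (w'') \geq |u_1 - u_2|^2, \qquad D (x) \geq |u_3 - u (y)|^2. $$
After the seventh, $w$ is in camp $J$ and its neighbors $w''$ and $x$ are in camp $I$, so $D (w) \geq |u_2 - u_3|^2 / 2$.
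The triangle inequality now gives \eqref{eq:local}.

To conclude, take expectations in \eqref{eq:local} on the event $\sigma \leq t + \tau$, average over the edges, and apply Lemma~\ref{lem:energy}.
\end{proof}

Finally, $g$ controls the effect of lifting the constraint.

\begin{lemma} --
\label{lem:comparison}
For $s \leq t$, we have $\av{|u_t - v^s_t|^2} \leq \frac{1}{4} \int_s^t g (r) \,dr$.
\end{lemma}
\begin{proof}
The difference $u - v$ obeys the averaging rule at flips.
By the computation in Lemma~\ref{lem:energy}, flips make a nonpositive contribution to the derivative of $\av{|u - v|^2}$.
Write $\nabla u = u (x) - u (y)$, and likewise for $v$.
After symmetrization, the evolution between flips contributes
$$ \Big\langle \sum_{y \sim x, \ \zeta (y) = \zeta (x)} (\nabla u - \nabla v) \cdot \nabla v \Big\rangle, $$
and $(\nabla u - \nabla v) \cdot \nabla v \leq |\nabla u|^2 / 4$.
\end{proof}

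\section{Large deviation estimates}
\label{sec:deviation}

This section only involves the voter model $\zeta$.
Fix a camp $I$ and let $\xi_t (x) := \ind \{\zeta_t (x) = I\}$.
We use Bernstein's inequality for martingales \cite[Appendix B]{SW}: if $M$ has jumps bounded by $b$ and predictable quadratic variation at most $Q$ at time $t$, then $P \,(|M_t - M_0| > h) \leq 2 \exp (- h^2 / (2Q + 2bh))$.

\begin{lemma} --
\label{lem:concentration}
Let $0 \leq k (\cdot) \leq p_{\sigma} (x, \cdot)$, $b = \max_y p_{\sigma} (x, y)$ and $Q = \Delta \int_{\sigma}^{\sigma + t} p_{2r} (x, x) \,dr$. Then
$$ P \,\Big(\Big| \sum_y k (y) \,(\xi_t (y) - P_t \xi_0 (y)) \Big| > h \Big) \ \leq \ 2 \exp (- h^2 / (2Q + 2bh)). $$
\end{lemma}
\begin{proof}
By duality, $M_r = \sum_y P_{t - r} k (y) \,\xi_r (y)$ is a martingale on $[0, t]$.
Its jumps are at most $b$.
Each vertex flips at rate at most $\Delta$, so its predictable quadratic variation grows at rate at most $\Delta \sum_y (P_{t - r} k (y))^2 \leq \Delta \,p_{2 (\sigma + t - r)} (x, x)$.
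\end{proof}

Since $E \,(\xi_{r + \sigma} (x) \,|\, \F_r) = P_{\sigma} \xi_r (x)$, successive conditioning gives
\begin{equation}
\label{eq:stay}
P \,(x \ \hbox{stays in $I$ during} \ [t, t + n \sigma]) \ \leq \ (1 - h)^n + \sum_{j = 0}^{n - 1} P \,(P_{\sigma} \xi_{t + j \sigma} (x) > 1 - h).
\end{equation}

For graphs satisfying \eqref{eq:graphs}, we may assume that $\alpha \leq 2$. We set
$$ \beta := 1 - 1/\alpha, \qquad S := N^{1 - \beta/2}, \qquad T := N^{1 - \beta/4}. $$
The spectral theorem and the Cauchy--Schwarz inequality give $|p_t (x, y) - 1/N| \leq K t^{-\alpha}$, so
\begin{equation}
\label{eq:mixing}
|N p_t (x, y) - 1| \ \leq \ K N^{- (\alpha - 1)/2} \ \leq \ K N^{-\beta/2} \quad \hbox{for} \ t \geq S.
\end{equation}

\begin{lemma} --
\label{lem:wait-finite}
Fix $0 < \vartheta < \beta/2$ and let $\lambda = \vartheta (\alpha - 1)/8$.
Assume \eqref{eq:graphs} and that camp $I$ has initial density at most $1 - N^{-\lambda}$.
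Then, for $N$ large, the probability that a given vertex stays in $I$ during a given interval of length $N^{\vartheta}$ contained in $[S, N^{1 - \vartheta}]$ is at most $N^{-5}$.
\end{lemma}
\begin{proof}
Take $\sigma = N^{\vartheta/2}$ and $h = N^{-\lambda}/4$, and let $r \in [S, N^{1 - \vartheta}]$.
By \eqref{eq:mixing}, $P_{\sigma + r} \xi_0 (x) \leq 1 - 2h$.
In Lemma~\ref{lem:concentration} at time $r$, both $b$ and $Q$ are at most $C (\sigma^{1 - \alpha} + N^{-\vartheta}) \leq C N^{-4 \lambda}$.
Hence
$$ P \,(P_{\sigma} \xi_r (x) > 1 - h) \ \leq \ 2 \exp (- c N^{2 \lambda}). $$
Now use \eqref{eq:stay} with $n = \lfloor \sigma \rfloor$, noting that $\lambda < \vartheta/2$.
\end{proof}

On $\Z^d$ with $d \geq 3$, fix $\rho$ charging at least two camps and write $\rho (I) = \sum_{a \in I} \rho_a$.
We recall the following from \cite{HoL} and \cite[Section V.1]{Lig}, where the duality proof is written for two types but applies to any finite number.
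Started from any translation invariant law whose empirical densities are almost surely $\rho (I)$, the voter model converges to a spatially mixing equilibrium $\mu$ that depends only on these densities.

We call the camp process {\bf admissible} if its initial law is either $\mu$, or the law at some finite time of the voter model started from the product measure with densities $\rho (I)$.
This property is preserved by time shifts, and all our estimates are uniform over admissible processes.

\begin{lemma} --
\label{lem:wait-lattice}
For an admissible process, $t \geq 0$, $\sigma, \tau \geq 1$, $0 < h \leq 1$ and $0 \leq k (\cdot) \leq p_{\sigma} (x, \cdot)$,
$$ P \,\Big(\Big| \sum_y k (y) \,(\xi_t (y) - \rho (I)) \Big| > h \Big) \leq 4 e^{- c h^2 \sqrt{\sigma}} \quad \hbox{and} \quad \ell (t, \tau) \leq C e^{- c \tau^{1/4}}. $$
\end{lemma}
\begin{proof}
Recall that $p_t (x, y) \leq C t^{-3/2}$ for $t \geq 1$.
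For the product measure, apply Lemma~\ref{lem:concentration} with $b, Q \leq C \sigma^{-1/2}$, and Hoeffding's inequality to $\sum_y P_t k (y) \,\xi_0 (y)$, whose squared weights sum to at most $C \sigma^{-3/2}$.
The resulting bound is uniform in $t$ and passes to the weak limit $\mu$.
The second bound follows from \eqref{eq:stay} with $\sigma = \sqrt{\tau}$, $n = \lfloor \sigma \rfloor$ and $h = (1 - \rho (I))/2 > 0$.
\end{proof}

\section{Proof of Theorem \ref{th:finite}.a}
\label{sec:diffusion}

By conditioning, we may assume that $\eta_0$ is deterministic.
For $a \neq b$, let $B_{ab} (\eta)$ be the number of edges joining opinions $a$ and $b$.
When $a$ and $b$ are compatible, each of them converts the other at rate $B_{ab}$, so our task is to express these rates in terms of the densities.
Let $\mathrm{esc} (x, y)$ be the probability that independent walks from $x$ and $y$ do not meet by time $S$, and set
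$$ \gamma_N := N^{-1} \sum_x \sum_{y \sim x} \mathrm{esc} (x, y). $$
We begin with the configuration $\eta^s_t (x) := \eta_s (W^s_t (x))$ obtained by lifting the constraint at time $s$.
This step is the classical voter model computation, as in \cite{CCC, Cox}.

\begin{lemma} --
\label{lem:free}
We have $c \leq \gamma_N \leq \Delta$ and, for $a \neq b$,
$$ N^{-1} E \,(B_{ab} (\eta^s_{s + 2S}) \,|\, \F_s) \ = \ \gamma_N \,Y_s (a) \,Y_s (b) + O (N^{-\beta/2}). $$
\end{lemma}
\begin{proof}
Two independent walks that meet stay together for one unit of time with probability at least $e^{-2 \Delta}$.
So, from any starting points $x$ and $y$, they meet during $[S, 2S]$ with probability at most
\begin{equation}
\label{eq:late}
C \int_S^{2S + 1} p_{2r} (x, y) \,dr \ \leq \ C S / N \ = \ C N^{-\beta/2}.
\end{equation}
Vertices $x$ and $y$ hold opinions $a$ and $b$ in $\eta^s_{s + 2S}$ exactly when their free lineages avoid each other for $2S$ units of time and end at vertices holding $a$ and $b$ in $\eta_s$.
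By \eqref{eq:late}, up to the stated error we may use independent walks and only require avoidance during the first $S$ units of time.
By \eqref{eq:mixing}, the final positions are then independent and uniform, up to the same error.
This proves the formula.

For the lower bound on $\gamma_N$, start two independent walks from the same uniformly chosen vertex.
By \eqref{eq:late}, with probability at least $1/2$ they separate at some time before $S$ and then stay apart for $S$ units of time.
They are both at $z$ at time $r$ with probability $p_{2r} (z, z) / N$, so
$$ \frac{1}{2} \ \leq \ \frac{2}{N} \sum_z \int_0^S p_{2r} (z, z) \,dr \,\sum_{y \sim z} \mathrm{esc} (z, y) \ \leq \ C \gamma_N $$
by \eqref{eq:graphs}. The upper bound is clear.
\end{proof}

We now transfer this estimate to the constrained process.

\begin{lemma} --
\label{lem:replacement}
There is $\kappa \in (0, \beta/16]$ such that, uniformly in $\eta_0$, for compatible $a$ and $b$,
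$$ \frac{1}{NT} \int_0^T E B_{ab} (\eta_t) \,dt \ = \ \gamma_N \,Y_0 (a) \,Y_0 (b) + O (N^{-\kappa}). $$
\end{lemma}
\begin{proof}
Take $\vartheta = \beta/8$ and $\tau = N^{\vartheta}$, let $\lambda$ be as in Lemma~\ref{lem:wait-finite}, and let $\kappa = \min (\lambda, \beta/16)$.
If some camp has initial density above $1 - N^{-\lambda}$, then one of the two opinions, say $b$, has $Y_0 (b) < N^{-\lambda}$.
Since $Y_t (b)$ is a martingale and $B_{ab} (\eta_t) \leq \Delta N Y_t (b)$, both sides are $O (N^{-\lambda})$.

Otherwise, Lemma~\ref{lem:wait-finite} applies to every camp and gives $\ell (t, \tau) \leq C N^{-5}$ for $t \in [S, 2T]$.
Let $u$ be the opinion field.
Because $f$ is nonincreasing with values in $[0, 1]$, Lemma~\ref{lem:gradient} yields $\int_S^{2T} g (t) \,dt \leq C \tau$.
By Lemma~\ref{lem:comparison},
\begin{equation}
\label{eq:close}
\frac{1}{T} \int_S^T \av{|u_{s + 2S} - v^s_{s + 2S}|^2} ds \ \leq \ \frac{C S \tau}{T} \ = \ C N^{-\beta/8}.
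\end{equation}
Opinions $a$ and $b$ lie in different camps, so conditional independence gives
$$ E B_{ab} (\eta_t) = \sum_x \sum_{y \sim x} E \,[u_t (x, a) \,u_t (y, b)], \qquad E B_{ab} (\eta^s_t) = \sum_x \sum_{y \sim x} E \,[v^s_t (x, a) \,v^s_t (y, b)]. $$
These two quantities differ by at most $2 \Delta N \av{|u_t - v^s_t|^2}^{1/2}$.
By \eqref{eq:close} and Lemma~\ref{lem:free},
$$ \frac{1}{NT} \int_S^T E B_{ab} (\eta_{s + 2S}) \,ds \ = \ \frac{\gamma_N}{T} \int_S^T E \,[Y_s (a) \,Y_s (b)] \,ds + O (N^{-\beta/16}). $$
The martingale $Y$ makes jumps of size $\sqrt 2 / N$ at rate at most $\Delta N$, so
\begin{equation}
\label{eq:slow}
E \,|Y_{\sigma} - Y_0|^2 \ \leq \ C \,E \sigma / N \quad \hbox{for every stopping time} \ \sigma.
\end{equation}
Replacing $Y_s$ by $Y_0$ thus costs $O (N^{-\beta/8})$, and adjusting the limits of integration costs $O (S/T)$.
\end{proof}

Let $\psi$ be a smooth function whose derivatives of order two and three are bounded by $\|\psi\|$ on the simplex.
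By Dynkin's formula and Taylor's formula,
$$ E \psi (Y_T) - \psi (Y_0) \ = \ N^{-2} \sum_{\{a, b\} \ \mathrm{compatible}} E \int_0^T B_{ab} (\eta_t) \,\big[(\partial_a - \partial_b)^2 \psi (Y_t) + O (\|\psi\| / N) \big] \,dt. $$
Using \eqref{eq:slow} and then Lemma~\ref{lem:replacement}, we obtain, uniformly in $\eta_0$,
\begin{equation}
\label{eq:step}
E \psi (Y_T) - \psi (Y_0) \ = \ (\gamma_N T / N) \,\big[\A \psi (Y_0) + O (\|\psi\| N^{-\kappa}) \big].
\end{equation}

The martingales $(Y_{Nt / \gamma_N})_{t \geq 0}$ have vanishing jumps and uniformly Lipschitz predictable quadratic variations, so they are tight with continuous limit points.
Summing \eqref{eq:step} over consecutive intervals of length $T$ shows that every limit point solves the martingale problem for $\A$ on polynomials.
Since $\A$ does not increase the degree of a polynomial, all the moments of a solution are determined by its initial law.
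The solution is therefore unique \cite[Theorem 4.4.2]{EK}, and the processes converge.

To include the final state, let $Z_t$ be the vector of camp densities.
The martingales $Y$ and $Z$ jump at the same times by vectors of the same length, and $|Z_{\infty}| = 1$.
Hence
$$ E \,|Y_{\infty} - Y_{Nt / \gamma_N}|^2 \ = \ 1 - E \,|Z_{Nt / \gamma_N}|^2. $$
As $\A (1 - |Z|^2) = - 2 \,(1 - |Z|^2)$, the limit of the right-hand side is at most $e^{-2t}$.
Letting $t \to \infty$ completes the proof of part a.

\section{Proof of Theorem \ref{th:finite}.b}
\label{sec:final}

Fix an opinion $a$, and let $w$ denote the total density of the opinions compatible with $a$, either in the particle system or in the diffusion.
We first study the diffusion.

\begin{lemma} --
\label{lem:limit}
Almost surely on $\{\bar Y_{\infty} (a) = 0\}$, there is a finite time at which $\bar Y (a) = 0$ and $w > 0$.
Moreover, $P \,(\bar Y_{\infty} (a) = 1)$ equals the right-hand side of \eqref{eq:consensus}.
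\end{lemma}
\begin{proof}
Let $X_1 = \bar Y (a)$ and let $X_2$ be the density of the other opinions in the camp of $a$, so that $w = 1 - X_1 - X_2$.
On functions of $(X_1, X_2)$, the generator is $w \,(X_1 \partial_1^2 + X_2 \partial_2^2)$.
In the clock $\int w \,dt$, the two coordinates are therefore independent Feller diffusions, stopped if their sum reaches one.
A Feller diffusion hits zero in finite time and, at positive times, its law has no atom at one.
By independence, when one coordinate first hits zero from above, the other is almost surely different from one.
This proves the first claim.

If the camp of $a$ is $\{a\}$, the second claim reduces to $P \,(\bar Y_{\infty} (a) = 1) = \rho_a$, which holds by optional stopping.
Otherwise, put
$$ s = X_1 + X_2, \qquad R = (1 + s)^2 - 4 X_1 = (1 - s)^2 + 4 X_2, \qquad \Phi = \tfrac{1}{2} \big[(1 - s^2) R^{-1/2} - (1 - s) \big]. $$
The identities
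$$ \partial_i^2 R = 2, \qquad \sum_i X_i \,\partial_i R = R - (1 - s^2), \qquad \sum_i X_i \,(\partial_i R)^2 = 4 s R $$
give $(X_1 \partial_1^2 + X_2 \partial_2^2) \,\Phi = 0$.
The function $\Phi$ is bounded on the triangle $X_1, X_2 \geq 0$, $s \leq 1$.
It is continuous except at $(1, 0)$, which is almost surely not the first boundary point reached.
It vanishes on the sides $X_1 = 0$ and $s = 1$, and equals $X_1$ on the side $X_2 = 0$.
These are the probabilities that $\bar Y_{\infty} (a) = 1$ starting from those sides, so the claim follows by optional stopping.
\end{proof}

It remains to show that an opinion which becomes rare while its rivals are still numerous disappears completely.
This is where the polynomial error in \eqref{eq:step} is needed.

\begin{lemma} --
\label{lem:extinction}
For every $\ep > 0$,
$$ \lim_{\delta \to 0} \ \limsup_{N \to \infty} \ \sup_{\eta_0 : \,Y_0 (a) \leq \delta, \ w_0 \geq \ep} P \,(Y_{\infty} (a) > 0) \ = \ 0. $$
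\end{lemma}
\begin{proof}
Let $h = N^{-\kappa/3}$.
We first bring the density of $a$ below $h$.
Let $\sigma$ be the first multiple of $T$ at which $Y (a) < h$ or $w < \ep/2$, and take $\psi (\rho) = (\rho_a + h) \log (\rho_a + h)$.
Then $\|\psi\| N^{-\kappa} \leq C N^{-\kappa/3}$ and, at the multiples of $T$ before $\sigma$,
$$ \A \psi (Y) \ = \ w \,Y (a) / (Y (a) + h) \ \geq \ \ep/4. $$
Summing \eqref{eq:step} up to time $\sigma$ gives, for $\delta$ small,
$$ (\ep/8) \,\gamma_N \,E \sigma / N \ \leq \ \sup \psi - \psi (Y_0) \ \leq \ \delta \log (1/\delta) + o (1). $$
By \eqref{eq:slow}, $P \,(w_{\sigma} < \ep/2) \leq C \ep^{-3} \delta \log (1/\delta) + o (1)$.
By the strong Markov property, it now suffices to show that $a$ dies out with probability $1 - o (1)$, uniformly over initial configurations with $Y_0 (a) < h$ and $w_0 \geq \ep/2$.

The number $H_t = N Y_t (a)$ of supporters of $a$ goes up and down at equal rates, so its successive values form a simple random walk, possibly stopped.
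It reaches $L := \lceil \sqrt h \,N \rceil$ with probability at most $\sqrt h$.
Let $\Sigma$ be the sum of $1 / H_{t-}$ over all jump times up to the exit from $(0, L)$.
The expected number of these jumps made from level $j$ is at most $2j$, so $E \Sigma \leq 2L$.

Take $\vartheta = \kappa/24$ and choose $n = \lceil N^{1 - 2 \vartheta}/2 \rceil$ consecutive intervals of length $N^{\vartheta}$ in $[S, N^{1 - \vartheta}]$.
By Lemma~\ref{lem:wait-finite}, except with probability $N^{-3}$, no vertex stays in the camp of $a$ throughout any of them.
In that case, if $H = m$ at the beginning of an interval, all $m$ supporters flip during it, so $H$ jumps at least $m$ times.
The first $m$ jumps are made from levels at most $2m$.
Hence, if $H$ remains in $(0, L)$ until time $N^{1 - \vartheta}$, every interval contributes at least $1/2$ to $\Sigma$.
It follows that
$$ P \,(Y_{\infty} (a) > 0) \ \leq \ \sqrt h + N^{-3} + P \,(\Sigma \geq n/2) \ \leq \ \sqrt h + N^{-3} + 4L/n \ = \ O (N^{-\kappa/12}), $$
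which proves the lemma.
\end{proof}

By Skorokhod's theorem, we can realize the convergence in part a almost surely.
Then $P \,(\bar Y_{\infty} (a) > 0, \,Y_{\infty} (a) = 0) \to 0$.
Conversely, let $E_{\ep}$ be the event that $\bar Y (a) = 0$ and $w > \ep$ at some finite time.
On $E_{\ep}$, for each $\delta > 0$ and all $N$ large, the particle system visits the set $\{Y (a) \leq \delta, \,w \geq \ep\}$.
Lemma~\ref{lem:extinction} and the strong Markov property give $P \,(E_{\ep}, \,Y_{\infty} (a) > 0) \to 0$.
By Lemma~\ref{lem:limit}, the events $E_{\ep}$ increase to $\{\bar Y_{\infty} (a) = 0\}$ as $\ep \downarrow 0$, up to a null set.

Thus $Y_{\infty}$ and $\bar Y_{\infty}$ have the same support with probability tending to one, and \eqref{eq:consensus} follows from Lemma~\ref{lem:limit}.

\section{Proof of Theorems \ref{th:lattice}.a and \ref{th:lattice}.b}
\label{sec:equilibrium}

We now work on $\Z^d$, $d \geq 3$, with an admissible camp process, and $S$ becomes a free parameter.
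The main step is to show that lineages which have not merged after a long time are unlikely ever to merge.

Let $k_S (z)$ be the probability that independent walks from $0$ and $e$ have not met by time $S$ and differ by $z$ at that time.
Then $k_S \leq p_{2S} (e, \cdot)$, and $\sum_z k_S (z)$ decreases to a limit $\gamma > 0$ by transience.
For either of our two fields, set
$$ q_S (t) \ := \ \sum_z k_S (z) \,E \,\big[\,|u_t (0) - u_t (z)|^2 \,; \,\zeta_t (0) = \zeta_t (z) \big]. $$
The following lemma extends Lemma~\ref{lem:gradient} to distant vertices.

\begin{lemma} --
\label{lem:poincare}
For $t \geq 0$ and $S, \tau \geq 1$, we have $q_S (t) \leq C \,(\Gamma + \sqrt{f (t) \,\Gamma})$, where
$$ \Gamma \ := \ \tau \,(f (t) - f (t + S + \tau + 1)) + S e^{- c \tau^{1/4}}. $$
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:gradient} and~\ref{lem:wait-lattice} give $g (t + S) + \int_t^{t + S} g (r) \,dr \leq C \Gamma$.
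Write $u = u_{t + S}$, $v = v^t_{t + S}$ and $U (x) = u_t (W^t_{t + S} (x))$.
Since the free lineages are independent of $\F_t$,
$$ \av{|U|^2} = f (t) \quad \hbox{and} \quad q_S (t) = E \,\big[\,|U (0) - U (e)|^2 \,; \,\zeta_{t + S} (0) = \zeta_{t + S} (e) \big]. $$
The field $u$ is $\ZZ$-measurable and $E \,(U \,|\, \ZZ) = v$, so Lemma~\ref{lem:comparison} yields
$$ \av{|U - u|^2} \ = \ f (t) - f (t + S) + 2 \av{u \cdot (u - v)} \ \leq \ \Gamma + C \sqrt{f (t) \,\Gamma}. $$
Finally, $q_S (t) \leq 6 \av{|U - u|^2} + 3 \,g (t + S)$.
\end{proof}

For the ancestor field, $f (t)$ is the probability that two conditionally independent copies of a lineage end at the same vertex.

\begin{lemma} --
\label{lem:decay}
For the ancestor field, $f (t) \leq C t^{-5/4}$.
\end{lemma}
\begin{proof}
Let $m_t = \sum_x u_t (x, 0)$ be the conditional mean number of descendants of the origin.
Its drift vanishes by antisymmetry, so it is a martingale.
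The coordinates of $u$ being nonnegative, its predictable quadratic variation grows at rate at most
$$ \sum_x \sum_{y \sim x} \big(u_t (x, 0)^2 + u_t (y, 0)^2 \big), $$
which has mean $4d \,f (t)$.
By translation invariance,
$$ \sum_z E \,[u_t (0) \cdot u_t (z)] \ = \ E \,m_t^2 \ \leq \ M (t) \ := \ 1 + 4d \int_0^t f (r) \,dr. $$
By Lemma~\ref{lem:wait-lattice}, $\sum_z k_S (z) \,\ind \{\zeta_t (z) = \zeta_t (0)\} \geq c$ except with probability $C e^{- c \sqrt S}$.
Expanding the square in $q_S (t)$ and using $k_S \leq C S^{-3/2}$, we get $q_S (t) \geq c f (t) - C S^{-3/2} M (t)$.
Combining this with Lemma~\ref{lem:poincare} and absorbing the square root gives
\begin{equation}
\label{eq:nash}
f (t) \ \leq \ C_1 \tau \,(f (t) - f (t + S + \tau + 1)) + C S e^{- c \tau^{1/4}} + C S^{-3/2} M (t).
\end{equation}

Now fix $t$ large, and take $S = t^{5/6}$ and $\tau = t^{1/12}$.
For $r \leq t$, inequality \eqref{eq:nash} implies
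$$ f (r) \ \leq \ C_1 \tau \,(f (r) - f (r + 2S)) + C_2 \,t^{-5/4} M (t). $$
If $f (t) > 2 C_2 \,t^{-5/4} M (t)$, then by monotonicity $f (r + 2S) \leq (1 - 1 / (2 C_1 \tau)) f (r)$ for all $r \leq t$.
Iterating $\lfloor t / 2S \rfloor$ times gives $f (t) \leq \exp (- c t^{1/12})$.
In both cases, $f (t) \leq C t^{-5/4} M (t)$.
Since $t^{-5/4}$ is integrable at infinity, Gr\"onwall's lemma shows that $M$ is bounded.
\end{proof}

\begin{lemma} --
\label{lem:merge}
For all $x, y \in \Z^d$ and all integers $1 \leq R \leq t$, the probability that the lineages of $(x, t)$ and $(y, t)$ are distinct at time $t - R$ but coincide at time zero is at most $C R^{-1/8}$.
\end{lemma}
\begin{proof}
It suffices to bound by $C j^{-9/8}$ the probability that the lineages are distinct at time $t - j$ and merge within the next unit of backward time.
Let $n = \lceil j^{1/(8d)} \rceil$, and let $u$ be the ancestor field started at time $t - j$ and evaluated at time $t$.
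Given $\ZZ$, the lineages are independent until they merge.
So the probability that they are distinct and within distance $2n$ at time $t - j$ is at most
$$ E \sum_{\mathrm{dist} (z, z') \leq 2n} u (x, z) \,u (y, z') \ \leq \ C n^d \,E \,[\,|u (x)| \,|u (y)|\,] \ \leq \ C j^{-9/8} $$
by Lemma~\ref{lem:decay}.

If they are farther apart, one of them must make at least $n$ jumps in one unit of time.
The expected number of backward paths from a given point that use $i$ arrows within time $r$ is $(2dr)^i / i!$.
Hence, except with probability $C e^{-j}$, each lineage is within distance $Cj$ of its starting point at time $t - j$.
The probability that some vertex in these two balls starts a path using $n$ arrows in the next unit of time is at most $C j^d (2d)^n / n!$, which decays faster than any power of $j$.
\end{proof}

\noindent{\bf Convergence} --
To {\bf redraw} an opinion in camp $I$ means to replace it by an independent sample from $\rho (\,\cdot \,|\, I)$.
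Run the camp process in equilibrium $\mu$ on the time interval $(-\infty, 0]$.
Say that two vertices are in the same {\bf family} if their lineages from time zero eventually merge.
Define $\nu_{\rho}$ by giving each family an independent opinion with law $\rho (\,\cdot \,|\, I)$, where $I$ is its camp.
This measure is translation invariant with densities $\rho$.

Let $\nu^R$ be the law at time zero obtained instead by drawing the opinions of all vertices independently in this way at time $-R$, and running the dynamics.
By Lemma~\ref{lem:merge}, the marginals of $\nu_{\rho}$ and $\nu^R$ on any finite set $\Lambda$ are within total variation distance
\begin{equation}
\label{eq:tv}
C \,|\Lambda|^2 R^{-1/8}.
\end{equation}
Each $\nu^R$ is mixing, being a translation equivariant function of a configuration with law $\mu$ and of independent identically distributed variables.
Since \eqref{eq:tv} only depends on the cardinality of $\Lambda$, the measure $\nu_{\rho}$ is mixing too.

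Now start from the product measure.
Given $\zeta_0$ and the arrows, distinct ancestors carry independent opinions with laws $\rho (\,\cdot \,|\, I)$.
By Lemma~\ref{lem:merge}, redrawing all opinions at time $t - R$ changes the law of $\eta_t$ on $\Lambda$ by at most \eqref{eq:tv}.
As $t \to \infty$, the modified law converges to $\nu^R$, by the convergence of $\zeta_{t - R}$ to $\mu$ and the Feller property.
Letting $R \to \infty$ shows that $\eta_t$ converges to $\nu_{\rho}$, which is therefore stationary.
This proves part a. \vspace*{8pt}

\noindent{\bf Blockades} --
Let $a \neq b$ be in camp $I$ with $\rho_a \rho_b > 0$, and suppose that $\nu_{\rho} \,(\eta (0) = a, \,\eta (e) = b) = 0$.
By the construction of $\nu_{\rho}$ and lattice symmetry, neighbors in camp $I$ then almost surely belong to the same family.
So, in the stationary process, no arrow ever crosses a blockade of camp $I$.
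After identifying all the opinions outside $I$, this process is an ordinary voter model.
Duality and mixing give
$$ \nu_{\rho} \,(\eta (0) = a, \,\eta (e) = b) \ = \ \sum_z k_S (z) \,\nu_{\rho} \,(\eta (0) = a, \,\eta (z) = b) \ \longrightarrow \ \gamma \rho_a \rho_b \ > \ 0 $$
as $S \to \infty$.
This contradiction proves part b.

\section{Proof of Theorem \ref{th:lattice}.c}
\label{sec:classification}

Let $\pi$ be translation invariant and stationary.
The empirical densities of the opinions exist by the ergodic theorem, and they are conserved.
Indeed, in time $t$, the density in a box of side $n$ changes by a martingale with variance $O (t n^{-d})$ plus a boundary term $O (t/n)$.
Conditioning on the empirical densities thus writes $\pi$ as a mixture of translation invariant stationary distributions, and we may assume that they are almost surely equal to a fixed vector $\rho$.

If $\rho$ charges a single camp, then $\pi$ is carried by frozen configurations.
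Otherwise the camps have law $\mu$, by the convergence theorem recalled in Section~\ref{sec:deviation}, and we must show that $\pi = \nu_{\rho}$.
Run the stationary process for all real times, and let $\G_t$ be generated by $(\eta_s)_{s \leq -t}$ and the entire camp process.

\begin{lemma} --
\label{lem:forget}
For all $x \in \Z^d$ and $s \in \R$, we have $P \,(\eta_s (x) = \cdot \,|\, \G_t) \to \rho (\,\cdot \,|\, \zeta_s (x))$ in $L^2$ as $t \to \infty$.
\end{lemma}
\begin{proof}
By stationarity we may take $s = 0$.
The conditional law in the statement is the opinion field started at time $-t$ and run for $t$ units of time.
It is a bounded reverse martingale, so it converges to $u_{\infty} (x) := P \,(\eta_0 (x) = \cdot \,|\, \G_{\infty})$, where $\G_{\infty} = \bigcap_t \G_t$.

In Lemma~\ref{lem:poincare}, take $S = 1$, let $t \to \infty$, and then let $\tau \to \infty$.
Since $f$ has a limit, we obtain $q_1 (t) \to 0$.
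As $k_1 (z) > 0$ for all $z \neq 0$, the field $u_{\infty}$ almost surely takes a single value $u_I$ on the vertices of each camp $I$, and $u_I$ is supported by $I$.

The averages of $u_{\infty}$ over large boxes therefore converge to $\sum_I \rho (I) \,u_I$.
They are also the conditional expectations of the opinion densities in these boxes, so they converge to $\rho$.
Hence $u_I = \rho (\,\cdot \,|\, I)$ whenever $\rho (I) > 0$.
\end{proof}

Fix a finite set $\Lambda$ and an integer $1 \leq R < t$.
Condition on $\G_t$ and on the sources of the flips during $[-R, 0]$.
This determines the distinct positions $z_1, \ldots, z_m$ at time $-R$ of the lineages of $\Lambda \times \{0\}$.
Continue these lineages down to time $-t$ as independent, rather than coalescing, Markov chains.
By Lemma~\ref{lem:merge}, this changes the law of the opinions they find by at most \eqref{eq:tv}.

These opinions are now conditionally independent, with laws given by $P \,(\eta_{-R} (z) = \cdot \,|\, \G_t)$ at $z = z_1, \ldots, z_m$.
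Letting $t \to \infty$ and using Lemma~\ref{lem:forget}, we find that the marginals of $\pi$ and $\nu^R$ on $\Lambda$ are within distance \eqref{eq:tv}.
Letting $R \to \infty$ gives $\pi = \nu_{\rho}$, which completes the proof of Theorem~\ref{th:lattice}.

\end{document}
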